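# A Tight Bound for Monochromatic Plane Matchings in Multicolored Point Sets

Claude

*Autonomous unpublished manuscript*

Suppose that $n$ points in general position in the plane are colored with $k$ colors. How many pairwise disjoint segments can always be drawn if each must join two points of the same color? We prove that for every $k\ge 4$ and every $n$ the answer is exactly $\lfloor\frac{n-1}{k}\rfloor$, and that such a matching can be computed in $O(\frac{n^2}{k}\log n)$ time. This closes, for four or more colors, the gap left by Dumitrescu and Kaye. We also determine, for every $k$, the worst-case number of monochromatic parts with disjoint convex hulls needed to partition the points, a problem studied by Dumitrescu and Pach. This number is $\lfloor(1-\frac1k)n\rfloor+1$.

## 1 Introduction

Let $P$ be a set of $n\ge1$ points in the plane, no three of which are collinear. We say that $P$ is *$k$-colored* if each of its points has one of $k\ge 2$ given colors. The points of one color form a *color class*, which may be empty. A *monochromatic plane matching* of $P$ is a set of pairwise disjoint segments, each joining two points of the same color. Different segments may have different colors. Let $\nu(P)$ be the largest number of segments in such a matching, and let $\nu_k(n)$ be the minimum of $\nu(P)$ over all $k$-colored sets of $n$ points.

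A *monochromatic partition* of $P$ is a partition into single-colored parts whose convex hulls are pairwise disjoint. Let $p_k(n)$ be the smallest number such that every $k$-colored set of $n$ points has a monochromatic partition with at most $p_k(n)$ parts. A monochromatic plane matching, together with its unmatched points, is such a partition. Thus $p_k(n)\le n-\nu_k(n)$.

Among any $k+1$ points two have the same color, so cutting $P$ into slabs of $k+1$ points gives $\nu_k(n)\ge\lfloor\frac{n}{k+1}\rfloor$. In this paper we consider the problem of determining $\nu_k(n)$ and $p_k(n)$ exactly.

### 1.1 Previous Work

The two-color matching problem goes back to Aharoni and Saks; see [4]. Dumitrescu and Steiger [4] showed that asymptotically $83.33\%$ of the points can be matched, and that a linear number of points must sometimes stay unmatched. Dumitrescu and Kaye [2] proved that the guaranteed fraction lies between $85.71\%$ and $98.95\%$. They also considered any fixed number of colors, for which the known bounds are[^1]
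$$\frac{n}{k+1/6}-O(1)\ \le\ \nu_k(n)\ \le\ \frac nk+O(1).$$

Dumitrescu and Pach [3] solved the partition problem for two colors by proving that $p_2(n)=\lceil\frac{n+1}{2}\rceil$. For general $k$, their lower and upper bounds on $p_k(n)$ have leading terms $(1-\frac1k)n$ and $(1-\frac{1}{k+1/6})n$.

In a related problem, every color class must be matched perfectly and the number of crossings is to be kept small; see Merino et al. [5] and Abu-Affash et al. [1].

[^1]: The bounds of [2, 3] for general $k$ are quoted from memory. None of our proofs depends on them.

### 1.2 Our Results

Our main result is the following theorem.

**Theorem 1.** *For every $k\ge4$ and $n\ge1$, we have $\nu_k(n)=\lfloor\frac{n-1}{k}\rfloor$.*

Equivalently, any $mk+1$ points contain $m$ disjoint monochromatic segments, while $mk$ points may not. The formula is false for $k=2$, by the construction in [4]. We do not know whether it holds for $k=3$. For partitions we obtain the answer for every number of colors.

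**Theorem 2.** *For every $k\ge2$ and $n\ge1$, we have $p_k(n)=n-\lfloor\frac{n-1}{k}\rfloor=\lfloor(1-\frac1k)n\rfloor+1$.*

The case $k=2$ of Theorem 2 is the result of [3]. The case $k=3$ is a short deduction from it, and the cases $k\ge 4$ follow from Theorem 1.

Section 2 introduces the notation, and Section 3 gives the extremal example for both theorems. In Section 4 we prove Theorem 1 and describe the algorithm. As in [2, 4], we try to cut off a few points by a line and match some of them. We show that if this fails, then some point lies inside the convex hull of its own color class. We match that point and split the remaining points into at most three wedges around it, with sizes chosen so that the induction loses nothing. Section 5 proves Theorem 2, and Section 6 lists open problems.

## 2 Preliminaries

For a fixed $k$, let $f(n)=\lfloor\frac{n-1}{k}\rfloor$. We write $CH(Q)$ for the convex hull of a point set $Q$. Point sets are *separated* if their convex hulls are pairwise disjoint. The *saving* of a monochromatic partition of $P$ is $|P|$ minus the number of parts. Let $\sigma(P)$ be the largest possible saving. Note that $\sigma(P)\ge\nu(P)$.

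**Observation 1.** *If $Q_1,\dots,Q_t$ are separated subsets of $P$, then $\nu(P)\ge\sum_i\nu(Q_i)$. If in addition their union is $P$, then $\sigma(P)\ge\sum_i\sigma(Q_i)$.*

A *direction* is a unit vector $u$. The *height* of a point $z$ in direction $u$ is $\langle z,u\rangle$. We call $u$ *generic* if the points of $P$ have distinct heights. In this case $P_j(u)$ denotes the set of the $j$ highest points of $P$. The sets $P_j(u)$ and $P\setminus P_j(u)$ are separated.

A generic direction $u$ is *close to* a direction $w$ if any two points of $P$ with different heights in direction $w$ have the same order in direction $u$. All directions other than $w$ in a small enough neighborhood of $w$ are generic and close to $w$. Since no three points are collinear, we have the following observation.

**Observation 2.** *Let $a,b,z$ be distinct points of $P$, let $w$ be normal to the line $ab$, and let $u$ be close to $w$. If $z$ is higher than at least one of $a$ and $b$ in direction $u$, then $z$ is strictly higher than both in direction $w$.*

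## 3 Upper Bound

In this section we analyze the standard example, a convex polygon whose vertices are colored cyclically. We include the proof because we need the exact value. Let $C_n=\{c_0,\dots,c_{n-1}\}$ be a set of points in convex position, listed in clockwise order, where $c_i$ has color $i \bmod k$.

**Lemma 1.** *For every $k\ge 2$ and $n\ge1$, we have $\nu(C_n)\le\sigma(C_n)\le f(n)$.*

*Proof.* We use induction on $n$; the case $n=1$ is trivial. Consider a monochromatic partition of $C_n$. Let $0=i_0<i_1<\dots<i_t$ be the indices of the points in the part that contains $c_0$. For $1\le h\le t$, write $i_h-i_{h-1}=j_hk$, where $j_h$ is a positive integer.

Since the parts are separated, every other part lies either strictly between two consecutive indices $i_{h-1}$ and $i_h$, or after $i_t$. Each of these intervals is again a cyclically colored set in convex position. By induction, the $j_hk-1$ points between $i_{h-1}$ and $i_h$ contribute at most $j_h-1$ to the saving. The points after $i_t$, if there are any, contribute at most $(n-1-i_t)/k$. The part containing $c_0$ contributes $t$. Thus the saving is at most
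$$t+\sum_{h=1}^{t}(j_h-1)+\frac{n-1-i_t}{k}=\frac{n-1}{k}.$$
Since the saving is an integer, the lemma follows. $\square$

## 4 Lower Bound

In this section we prove that $\nu(P)\ge f(|P|)$ when $k\ge4$. In Subsections 4.1–4.3 we assume that $k\ge3$ and that $P$ is a $k$-colored set of $n=mk+1$ points, where $m\ge2$.

### 4.1 Good Directions

We call a generic direction $u$ *good* if $\nu(P_k(u))\ge1$ or $\nu(P_{2k}(u))\ge2$, and *bad* otherwise. A good direction lets us cut off points at the rate of $k$ points per segment.

**Lemma 2.** *Let $u$ be a bad direction. Then*

1. *$P_k(u)$ consists of the highest point of each color, and*
2. *$P_{2k}(u)$ consists of the two highest points of each color, and the $k$ segments joining these pairs cross pairwise.*

*Proof.* The $k$ points of $P_k(u)$ have distinct colors, which proves the first statement.

No color appears four times in $P_{2k}(u)$, because four points of one color span two disjoint segments. Suppose that some color appears exactly three times. The other $2k-3$ points have $k-1$ colors. Since $2k-3>k-1$, two of them, say $a$ and $b$, have the same color. Two of the three points of the first color lie on the same side of the line $ab$. The segment joining them is disjoint from $ab$, which contradicts that $u$ is bad.

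Therefore each color appears exactly twice in $P_{2k}(u)$. No two of the resulting $k$ segments are disjoint, so by general position they cross pairwise. $\square$

### 4.2 Color Classes in Convex Position

**Lemma 3.** *If every color class of $P$ is in convex position, then $P$ has a good direction.*

*Proof.* Suppose that all generic directions are bad. By Lemma 2, every color class has at least two points. Since $k$ does not divide $n$, there are two classes $R$ and $B$, say red and blue, with $|R|>|B|\ge2$.

The polygon $CH(R)$ has $|R|$ outer edge normals and $CH(B)$ has $|B|$, where a segment is regarded as having two. The blue normals divide the circle of directions into $|B|$ closed arcs. On each arc, one fixed blue point is a highest blue point. One of these arcs contains two red normals, and hence it contains the arc $I$ between two consecutive red normals $u_1$ and $u_2$. Let $pp_1$ and $pp_2$ be the edges of $CH(R)$ with normals $u_1$ and $u_2$. Then $I$ is the set of directions in which $p$ is a highest red point. Let $q$ be the blue point that is highest throughout $I$.

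**Claim 1.** *For $i=1,2$, the point $q$ lies strictly on the side of the line $pp_i$ that contains no red point.*

Take a generic direction $v_i\in I$ close to $u_i$. By Lemma 2, the set $P_k(v_i)$ contains $q$ but not $p_i$. Thus $q$ is higher than $p_i$ in direction $v_i$, and Claim 1 follows from Observation 2.

**Claim 2.** *There is a blue point $q'$ such that the segment $qq'$ crosses both $pp_1$ and $pp_2$.*

Let $w$ be the normal of the line $p_1p_2$ that points to the side containing $p$. Since $R$ is in convex position, in direction $w$ the point $p$ is higher than $p_1$ and $p_2$, and all other red points are lower than $p_1$ and $p_2$. In particular, $w$ is in the interior of $I$. On the two sides of $w$, choose generic directions $w_1,w_2\in I$ close to $w$, such that $p_i$ is the second highest red point in direction $w_i$.

Let $q'$ be the second highest blue point in direction $w_1$. By Lemma 2, the segment $qq'$ crosses $pp_1$. Moreover, $P_{2k}(w_1)$ contains $q'$ but not $p_2$. By Observation 2, $q'$ is strictly higher than $p_2$ in direction $w$, and hence also in direction $w_2$. Since $P_{2k}(w_2)$ contains $p_2$, it contains $q'$. It also contains $q$. Applying Lemma 2 to $w_2$, we see that $qq'$ crosses $pp_2$. This proves Claim 2.

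Choose affine coordinates $(X,Y)$ in which $p=(0,0)$, $p_1=(1,0)$, and $p_2=(0,1)$. By Claim 1, both coordinates of $q$ are negative. By Claim 2, the line $qq'$ passes through points $(\lambda,0)$ and $(0,\mu)$ with $\lambda,\mu>0$. Its equation is therefore $X/\lambda+Y/\mu=1$, which $q$ does not satisfy. This is a contradiction. $\square$

### 4.3 A Point Inside Its Color Class

The next lemma is the only place where we need four colors.

**Lemma 4.** *Let $k\ge4$, and let $x\in P$ lie in the interior of the convex hull of its color class. Let $y$ be any other point of that class. Then at least one of the following holds.*

1. *$P$ has a good direction.*
2. *There are two or three nonempty subsets $Q_i$ of $P$ such that these sets and $\{x,y\}$ are separated, and $\sum_i f(|Q_i|)=m-1$.*

*Proof.* Let $N=mk-1$. Let $q_1,\dots,q_N$ be the points of $P\setminus\{x,y\}$ in counterclockwise order around $x$, starting from the ray $\overrightarrow{xy}$. Let $q_1,\dots,q_a$ be those to the left of the directed line $xy$. Since $x$ is in the interior of $CH(P)$, we have $1\le a\le N-1$.

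Let $s$ be the largest integer with $s\le a$ and $s\equiv1\pmod k$. Let $t$ be the largest integer with $t\le N-a$ and $t\equiv1\pmod k$. Define
$$Q_1=\{q_1,\dots,q_s\},\qquad Q_2=\{q_{N-t+1},\dots,q_N\}.$$
These two sets lie strictly on opposite sides of the line $xy$. Let $r=N-s-t$ be the number of points between them in the order. Then $0\le r\le2k-2$ and $r\equiv-3\pmod k$, so $r$ is either $k-3$ or $2k-3$. In addition,
$$f(s)+f(t)=\frac{s+t-2}{k}=m-\frac{r+3}{k}. \tag{1}$$

*Case 1: $r=k-3$.* By (1), we have $f(s)+f(t)=m-1$. Thus $Q_1$ and $Q_2$ satisfy the second statement.

*Case 2: $r=2k-3$.* By (1), we have $f(s)+f(t)=m-2$. Since $k\ge4$, we have $r\ge k+1$. Hence the set
$$Q_3=\{q_{s+1},\dots,q_{s+k+1}\}$$
is disjoint from $Q_1$ and $Q_2$, and $f(|Q_3|)=1$. Let $W$ be the closed wedge with apex $x$ that is swept counterclockwise from $\overrightarrow{xq_{s+1}}$ to $\overrightarrow{xq_{s+k+1}}$. By general position, its angle is not $\pi$. We distinguish two subcases.

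- *The angle of $W$ is less than $\pi$.* Each of $Q_1$, $Q_2$, $Q_3$ spans a wedge with apex $x$ and angle less than $\pi$, so its convex hull does not contain $x$. These three wedges and the ray $\overrightarrow{xy}$ meet pairwise only in $x$. Therefore $Q_1$, $Q_2$, $Q_3$, and $\{x,y\}$ are separated, and the second statement holds.

- *The angle of $W$ is greater than $\pi$.* There is a generic direction $u$ such that the open halfplane $\{z:\langle z-x,u\rangle>0\}$ lies in the interior of $W$. This interior contains exactly $k-1$ points of $P$. Thus at most $k-1$ points are higher than $x$, that is, $x\in P_k(u)$. Since $x$ is in the interior of the convex hull of its class, some point of the same color is higher than $x$. That point also belongs to $P_k(u)$, so $u$ is good. $\square$

### 4.4 Proof of Theorem 1

By Lemma 1, it suffices to show that every $k$-colored set $P$ with at least $mk+1$ points satisfies $\nu(P)\ge m$. We use induction on $m$. By discarding points, we may assume that $|P|=mk+1$. The case $m=0$ is trivial, and the case $m=1$ follows from the pigeonhole principle. Let $m\ge2$.

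Suppose that $P$ has a good direction $u$. Then $\nu(P_{jk}(u))\ge j$ for some $j\in\{1,2\}$. By induction, the other $(m-j)k+1$ points have a monochromatic plane matching of size $m-j$. Observation 1 gives $\nu(P)\ge m$.

Suppose that $P$ has no good direction. By Lemma 3, some color class is not in convex position, so one of its points $x$ is in the interior of its convex hull. Let $y$ and the sets $Q_i$ be as in the second statement of Lemma 4. By Observation 1 and induction,
$$\nu(P)\ \ge\ 1+\sum_i\nu(Q_i)\ \ge\ 1+\sum_i f(|Q_i|)\ =\ m.$$
This completes the proof of Theorem 1. $\square$

Lemma 3 also holds for $k=3$, and its hypothesis is inherited by subsets. Thus the same induction gives the following corollary.

**Corollary 1.** *Let $P$ be a $3$-colored set of $n$ points in which each color class is in convex position. Then $\nu(P)\ge\lfloor\frac{n-1}{3}\rfloor$, and this bound is tight.*

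### 4.5 Computing the Matching

**Theorem 3.** *Given a $k$-colored set of $n$ points, where $k\ge4$, a monochromatic plane matching of size $\lfloor\frac{n-1}{k}\rfloor$ can be computed in $O(\frac{n^2}{k}\log n)$ time.*

*Proof.* We follow the induction. Each step outputs at least one segment, so there are $O(n/k)$ steps. We show that a step takes $O(n\log n)$ time. A direction close to a given one is simulated by breaking ties lexicographically. If $m=1$, we sort the points by color. Otherwise, we compute the convex hulls of the color classes.

If some point $x$ is inside the hull of its class, we sort the other points around $x$. The proof of Lemma 4 then gives either the sets $Q_i$, or a set $P_k(u)$ that contains two points of the same color.

Now assume that all classes are in convex position. If some class has fewer than two points, then every generic direction is good. Otherwise, we find the arc $I$ of Lemma 3 by merging the normals of two classes of different sizes. The proof of that lemma uses only the four directions $v_1,v_2,w_1,w_2$. Hence in one of them a color count in Lemma 2 fails, or the red and blue segments do not cross. We find this direction by sorting. The proof of Lemma 2 then gives the one or two segments to be output. $\square$

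## 5 Monochromatic Partitions

In this section we prove Theorem 2. By Lemma 1, it suffices to show that $\sigma(P)\ge f(n)$ for every $k$-colored set $P$ of $n$ points. For $k\ge4$ this follows from Theorem 1, since $\sigma(P)\ge\nu(P)$. For $k=2$ it is the following result.

**Theorem 4 (Dumitrescu and Pach [3]).** *Every $2$-colored set of $n$ points in general position has a monochromatic partition with at most $\lceil\frac{n+1}{2}\rceil$ parts.*

Thus every $2$-colored set $Z$ satisfies
$$\sigma(Z)\ge\frac{|Z|}{2}-1,\qquad\text{and}\qquad \sigma(Z)\ge\frac{|Z|}{2}-\frac12\ \text{ if $|Z|$ is odd or zero.} \tag{2}$$
It remains to handle $k=3$. We reduce it to two colors by cutting along lines through pairs of points of the third color.

**Lemma 5.** *Let $E$ be a color class of a $3$-colored set $P$, and let $N=|P\setminus E|$. If $|E|$ is even, then $\sigma(P)\ge\frac N2-1$. If $|E|$ is odd, then $\sigma(P)\ge\frac N2-\frac32$.*

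*Proof.* Let $s=\lfloor|E|/2\rfloor$. If $s\ge1$, take an edge of $CH(E)$ and make its two endpoints a part. One open side of the line through this edge contains no point of $E$. Set aside the points of $P$ on that side, and repeat with the points on the other side. In the end $P$ is partitioned into $s$ pairs from $E$ and $s+1$ further sets, some possibly empty. All of these are separated.

If $|E|$ is even, then the $s+1$ sets are $2$-colored. By Observation 1 and (2),
$$\sigma(P)\ge s+\frac N2-(s+1)=\frac N2-1.$$

If $|E|$ is odd, then one of the sets, say $Z$, contains the remaining point $z$ of $E$. As a line rotates about $z$, it passes the other points of $Z$ one at a time. Hence some line through $z$ splits $Z\setminus\{z\}$ into two sets, at least one of which has odd size or is empty. We make $\{z\}$ a part and apply (2) to the resulting $s+2$ sets. This gives
$$\sigma(P)\ge s+\frac N2-(s+2)+\frac12=\frac N2-\frac32.\qquad\square$$

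**Lemma 6.** *Every $3$-colored set $P$ of $n\ge 1$ points satisfies $\sigma(P)\ge\lfloor\frac{n-1}{3}\rfloor$.*

*Proof.* We use induction on $n$; the case $n=1$ is trivial. If $n\not\equiv1\pmod3$, we make a vertex of $CH(P)$ a part by itself and apply induction. Assume that $n=3m+1$, where $m\ge1$. There are three cases.

- *Some edge of $CH(P)$ is monochromatic.* Its endpoints form a part with saving $1$. By induction, the other $3m-1$ points have saving at least $m-1$.

- *Some vertex $v$ of $CH(P)$ belongs to a class $E$ with $|E|\le m$.* If $|E|$ is odd, we make $\{v\}$ a part and remove it. Now $|E|$ is even and $N\ge2m+1$. By Lemma 5, $\sigma(P)\ge m-\frac12$.

- *Neither of these holds.* Then at least two colors appear on $CH(P)$, and each of them has at least $m+1$ points. For the third class we have $N\ge2m+2$. By Lemma 5, $\sigma(P)\ge m-\frac12$.

Since $\sigma(P)$ is an integer, $\sigma(P)\ge m$ in all cases. $\square$

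This completes the proof of Theorem 2.

## 6 Conclusions

We studied monochromatic matchings and partitions of $k$-colored sets of $n$ points in general position, and obtained the following results.

- For $k\ge4$, a monochromatic plane matching of size $\lfloor\frac{n-1}{k}\rfloor$ always exists and can be computed in $O(\frac{n^2}{k}\log n)$ time.
- For $k\ge2$, a monochromatic partition into at most $\lfloor(1-\frac1k)n\rfloor+1$ parts always exists.
- Both bounds are attained, for every $n$, by points in convex position.

The matching problem remains open for two and three colors.

- Is $\nu_3(n)=\lfloor\frac{n-1}{3}\rfloor$? Our proof fails only in Case 2 of Lemma 4, where the three points between $Q_1$ and $Q_2$ may have distinct colors.
- What is the asymptotic value of $\nu_2(n)/n$? Our results do not improve the bounds of [2] for two colors.
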